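# Diffusion Limits for Delayed-Acceptance Random Walks with General Targets and Subchains of Growing Length

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known diffusion limit for the delayed-acceptance pseudo-marginal random walk Metropolis algorithm describes one coordinate of a product target, and allows a single step on the cheap approximation at each iteration. We remove both restrictions. The target may be any density on $\mathbb R^d$ whose logarithm has a uniformly Lipschitz gradient. Each iteration may make any number $k=o(d)$ of steps on an approximation whose error is of order $k^{-1/2}$, and the noise in the estimated target may vary slowly with the position. We couple the whole chain to the $d$-dimensional Langevin diffusion run at an explicit, possibly random, speed. The range $k=o(d)$ is sharp. To our knowledge the result is new even for the ordinary random walk Metropolis algorithm. It also yields tuning rules for the surrogate transition method.

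*Keywords*: Markov chain Monte Carlo, delayed acceptance, surrogate transitions, pseudo-marginal MCMC, diffusion limit.

## 1 Introduction

Delayed acceptance [5] uses a cheap approximation $\pi_a$ to discard poor proposals before an expensive posterior $\pi$ is evaluated. The surrogate transition method [11] makes $k$ Metropolis steps on $\pi_a$ between evaluations of $\pi$, and underlies multilevel delayed acceptance [12]. In both methods $\pi$ may be replaced by an unbiased estimate, as in pseudo-marginal MCMC [2].

Sherlock, Thiery and Golightly [17, Theorem 4.1] proved that, for $k=1$, the first coordinate of such a chain converges to a Langevin diffusion. Their target is an i.i.d. product, the error $\log(\pi_a/\pi)$ is a sum over coordinates, the second and third derivatives of both logarithms are bounded, and the law of the noise does not depend on the position. Their Discussion explains why the argument does not extend to surrogate transitions, for which it leaves open whether the limit is a diffusion at all. It also suggests that the optimal scaling for $\pi$ remains a good choice for the subchain, and that the best scaling may be insensitive to the noise.

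### 1.1 Contributions

Our main result, Theorem 4.5, strengthens the theorem of [17] in four ways.

1. **General targets and approximations.** We assume no product form, sparsity, convexity, third derivatives or law of large numbers. The quantities that determine the speed are shown to be conserved along the path, even when they are random.
2. **Subchains.** Every length $k=o(d)$ is covered. The conclusion can fail when $k$ is proportional to $d$.
3. **Noise.** Its law may depend on the position.
4. **Mode of convergence.** All $d$ coordinates are coupled at once, path by path, to the $d$-dimensional diffusion.

Corollary 4.7 recovers the theorem of [17] under weaker regularity. Section 5 addresses the two suggestions above for long subchains. Both hold exactly when the gradient of the error is orthogonal to that of $\log\pi$, and otherwise they hold up to an explicit factor in efficiency.

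## 2 Delayed-acceptance random walks

### 2.1 Surrogate transitions

Write $\ell=\log\pi$, $s=\log(\pi_a/\pi)$ and $F(u)=1\wedge e^u$. The estimate of $\pi(y)$ is $\pi(y)e^{W^*}$, where $W^*$ has law $\nu_{\zeta(y)}$ and $\mathbb E e^{W^*}=1$. Given a scale $\lambda>0$ and the current state $(x,w)$, one iteration proceeds as follows.

1. **Stage One.** Set $Y_0=x$. For $j=1,\dots,k$, draw $Z_j\sim N(0,I_d)$ and propose $Y_{j-1}+\lambda Z_j$. Accept or reject it by the Metropolis rule for $\pi_a$, and call the result $Y_j$. If all $k$ proposals are rejected, stay at $(x,w)$.
2. **Stage Two.** Otherwise draw $W^*\sim\nu_{\zeta(Y_k)}$, and move to $(Y_k,W^*)$ with probability $F(W^*-w-s(Y_k)+s(x))$.

The resulting chain $(X_n,W_n)$ is reversible with respect to
$$\pi(dx)\,\bar\nu_{\zeta(x)}(dw),\qquad \bar\nu_\zeta(dw)=e^w\nu_\zeta(dw).\tag{2.1}$$
The case $k=1$ is the algorithm of [17]. If in addition $s=0$ and $W^*=0$, it is the random walk Metropolis algorithm (RWM).

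### 2.2 Earlier scaling results

Diffusion limits for the RWM began with product targets [15], and were extended to the pseudo-marginal setting in [18]. Later work treats less regular products [7, 20], products of blocks with Lipschitz score [14], Gibbs fields [4], and changes of measure from a Gaussian law on a Hilbert space [13]. The recent unified treatment of acceptance rates and jump distances in [6] also concerns products. Kamatani [8] studies heavy-tailed targets, for which the radius moves on a slower time scale.

The closest result for general targets is that of Yang, Roberts and Rosenthal [19]. They impose neighbourhood conditions on the second and third derivatives of $\ell$. Their diffusion limit is for one coordinate, which is assumed asymptotically independent of the others. General criteria for the $0.234$ rule in terms of jump distance appear in [16], and spectral gaps of order $1/d$ for smooth strongly log-concave targets in [1]. Kutri and Scheichl [10] bound the mixing time of a localised variant of surrogate transitions. We know of no scaling limit for $k>1$.

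Several tools below are borrowed. The bivariate Gaussian description of a proposal, and the idea of averaging out the noise by symmetry, come from [17]. Passing from a drift–martingale decomposition to the diffusion through the stability of an integral equation is in the spirit of [13]. The averaging step uses the variance bound of Kipnis and Varadhan [9].

## 3 High dimensional regime

We write $|\cdot|$ for the Euclidean norm, $\|x\|=|x|/\sqrt d$, and
$$\lambda=\mu\,d^{-1/2},\qquad \theta=k/d,\qquad \varepsilon=k^{-1/2}.$$
The constants $\mu,L>0$ and the family $(\nu_\zeta)$ are fixed. The objects $\pi$, $\pi_a$, $\zeta(\cdot)$ and $k$ may depend on $d$ in any way compatible with the assumptions below. Throughout, $\theta\to0$ as $d\to\infty$.

### 3.1 Target distributions

**Assumptions 1.** The probability density $\pi=e^\ell$ is positive on $\mathbb R^d$, and $\nabla\ell$ is $L$-Lipschitz.

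This implies $\mathbb E_\pi|\nabla\ell|^2\le Ld$; see Section A.1.

### 3.2 Deterministic approximation

**Assumptions 2.** We have $s=\varepsilon h$, where $\nabla h$ is $L$-Lipschitz and $\mathbb E_\pi|\nabla h|^2\le Ld$.

For bounded $k$ this does not require the error to be small. For large $k$, the factor $\varepsilon$ keeps the change in $s$ along a subchain of order one. The approximation $\pi_a$ need not be integrable.

### 3.3 Stochastic approximation

**Assumptions 3.** The laws $\nu_\zeta$, $\zeta\in[0,1]$, on $\mathbb R$ depend weakly continuously on $\zeta$ and satisfy $\int e^w\nu_\zeta(dw)=1$. The map $\zeta:\mathbb R^d\to[0,1]$ satisfies $|\zeta(x)-\zeta(y)|\le L\|x-y\|$.

Exact evaluation and position-independent noise are special cases. The speed of the chain will depend on the position only through
$$\Theta(x)=(\Sigma(x),\zeta(x)),\qquad 
\Sigma=\frac1d\begin{pmatrix}|\nabla\ell|^2&\nabla\ell\cdot\nabla h\\ \nabla\ell\cdot\nabla h&|\nabla h|^2\end{pmatrix}.$$

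## 4 Asymptotic analysis

Assumptions 1–3 are in force in this section, and all proofs are in the Supplementary Material. For $f\in\{\ell,h\}$, define the linearised increment
$$D_f(x,z)=\lambda\nabla f(x)\cdot z-\tfrac12\lambda^2\,\nabla\ell(x)\cdot\nabla f(x).$$
The following estimate replaces the coordinatewise Taylor expansion of [17].

**Lemma 4.1.** *Let $X\sim\pi$ and $Z\sim N(0,I_d)$ be independent. For $f\in\{\ell,h\}$,*
$$\mathbb E\big[\{f(X+\lambda Z)-f(X)-D_f(X,Z)\}^2\big]\le C/d,$$
*where $C$ depends only on $\mu$ and $L$.*

### 4.1 Limiting acceptance probability

Given $x$, the pair $(D_\ell(x,Z),D_h(x,Z))$ has the law of
$$(Q,H)\sim N\Big(-\tfrac{\mu^2}2(\Sigma_{11},\Sigma_{12}),\ \mu^2\Sigma\Big),\qquad \Sigma=\Sigma(x).\tag{4.1}$$
This suggests a *Gaussian model* for one iteration. Let $\Theta=(\Sigma,\zeta)$, with $\Sigma$ positive semidefinite. Take independent copies $(\tilde Q_j,\tilde H_j)_{j\le k}$ of (4.1) and, given these, independent Bernoulli variables $\tilde A_j$ with parameters $F(\tilde Q_j+\varepsilon\tilde H_j)$. Independently, let $W_\Delta=W^*-W$ with $(W^*,W)\sim\nu_\zeta\otimes\bar\nu_\zeta$. Define
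$$J_k(\Theta)=\mu^2\,\mathbb E\big[\tilde A_1F(W_\Delta-\tilde S)\big],\qquad \tilde S=\varepsilon\sum_{j=1}^k\tilde A_j\tilde H_j.\tag{4.2}$$
In particular $J_1=\mu^2\mathbb E[F(Q+H)F(W_\Delta-H)]$, which is the speed found in [17].

Let $\Phi$ and $\varphi$ be the standard normal distribution function and density. For $\xi\sim N(0,1)$, set
$$\alpha(m)=2\Phi(-m/2),\qquad \kappa(m)=\mathbb E\big[(\xi-m/2)^2\mid\xi>m/2\big].$$

**Proposition 4.2.** *Let $m=\mu\Sigma_{11}^{1/2}$, $v=\mathbb E[F(Q)H^2]$ and*
$$J_\infty(\Theta)=\mu^2\alpha(m)\,\mathbb E F(W_\Delta-S_\infty),$$
*where $S_\infty\sim N(v/2,v)$ is independent of $W_\Delta$. Then $(k,\Theta)\mapsto J_k(\Theta)$ is jointly continuous for $k\in\mathbb N\cup\{\infty\}$. If $\Sigma_{11}\Sigma_{22}>0$ and $\rho=\Sigma_{12}/(\Sigma_{11}\Sigma_{22})^{1/2}$, then*
$$v=\mu^2\alpha(m)\Sigma_{22}\,\Gamma(m),\qquad \Gamma(m)=1-\rho^2+\rho^2\kappa(m).\tag{4.3}$$

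Replacing the subchain by a Langevin diffusion would give (4.3) with $\Gamma=1$, which is incorrect when $\rho\ne0$. The reason is that accepted steps change $\ell$ less than typical proposals do.

To compare the algorithm with this model, realise one iteration from $(x,w)$ using independent uniform variables $U_1,\dots,U_k,U,U^*$. Let $(Q_j,H_j)$ be the increments of $(\ell,h)$ from $Y_{j-1}$ to $Y_{j-1}+\lambda Z_j$, and let $q(\zeta,\cdot)$ be the quantile function of $\nu_\zeta$. Put
$$A_j=\mathbf 1\{U_j\le F(Q_j+\varepsilon H_j)\},\qquad S=\varepsilon\sum_jA_jH_j,\qquad W^*=q(\zeta(Y_k),U^*),$$
$$A_*=\mathbf 1\{U\le F(W^*-w-S)\},\qquad c_j=A_jA_*.$$
The position then changes by $\lambda\sum_jc_jZ_j$.

Define $\tilde A_j,\tilde S,\tilde A_*,\tilde c_j$ by the same formulae and from the same random variables, but using
$$(\tilde Q_j,\tilde H_j)=(D_\ell(x,Z_j),D_h(x,Z_j)),\qquad \tilde W^*=q(\zeta(x),U^*).$$
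Given $x$, and with $w\sim\bar\nu_{\zeta(x)}$, these variables follow the Gaussian model with parameter $\Theta(x)$.

**Lemma 4.3.** *If the iteration starts from (2.1), then*
$$p_d:=\max_{j\le k}\mathbb P(A_j\ne\tilde A_j)+\mathbb P(A_*\ne\tilde A_*)\longrightarrow0.$$

The limiting acceptance rates of both stages are therefore those of the Gaussian model.

### 4.2 Limiting expected squared jumping distance

**Proposition 4.4.** *At stationarity, $k^{-1}\mathbb E|X_1-X_0|^2-\mathbb EJ_k(\Theta(X_0))\to0$.*

### 4.3 Diffusion limit

**Theorem 4.5.** *Let Assumptions 1–3 hold, let $k/d\to0$, and fix $T>0$. Start the chain from (2.1). On an enlarged probability space there is a standard $d$-dimensional Brownian motion $B$, independent of $(X_0,W_0)$, such that the solution of*
$$dV_u=\tfrac12\nabla\ell(V_u)\,du+dB_u,\qquad V_0=X_0,\tag{4.4}$$
*satisfies, with $J=J_k(\Theta(X_0))$,*
$$\frac1d\sum_{i=1}^d\ \sup_{t\le T}\big|X_{\lfloor td/k\rfloor,i}-V_{Jt,i}\big|^2\longrightarrow0\quad\text{in probability.}\tag{4.5}$$

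The speed can remain random in the limit. For example, let $-\ell$ be radial, with radial derivative $r$, $d/r$ and $r/4$ on $[0,\sqrt d]$, $[\sqrt d,2\sqrt d]$ and $[2\sqrt d,\infty)$ respectively. Then $\|X_0\|$ is asymptotically log-uniform on $[1,2]$, where $\Sigma_{11}=\|X_0\|^{-2}$.

The condition $k/d\to0$ cannot be relaxed. Take $\pi_a=\pi=N(0,I_d)$, no noise, and $k=\lfloor ad\rfloor$ with $a>0$. One iteration then consists of $k$ steps of the RWM. The theorem, applied to the RWM itself, gives $\|X_1-X_0\|^2\to2(1-e^{-a\mu^2\alpha(\mu)/2})>0$. The rescaled chain thus has jumps that do not vanish.

**Corollary 4.6.** *Suppose also that $\operatorname{Var}_\pi f\le C_d\,\mathbb E_\pi|\nabla f|^2$ for all locally Lipschitz $f$, with $C_d=o(d)$. Then (4.5) holds with the deterministic speed $J=J_k(\mathbb E_\pi\Theta)$.*

This includes every uniformly strongly log-concave sequence satisfying Assumptions 1. For the RWM, if $\mathbb E_\pi\|\nabla\ell\|^2\to I^2>0$, the limiting speed is $\mu^2\alpha(\mu I)$. It is maximal at acceptance rate $0.234$, whatever the dependence between the coordinates.

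**Corollary 4.7.** *Let $\ell(x)=\sum_{i\le d}\ell_0(x_i)$ and $h(x)=\sum_{i\le d}\mathcal S(x_i,\gamma_i)$, where $\pi_0=e^{\ell_0}$ is a density and the $\gamma_i$ are i.i.d. Suppose that $\ell_0'$ and $\partial_x\mathcal S(\cdot,\gamma)$ are Lipschitz, uniformly in $\gamma$, and that $\mathbb E[\partial_x\mathcal S(X,\gamma_1)^2]<\infty$ for an independent $X\sim\pi_0$. Let the noise law be fixed, and let $\Theta^\infty$ consist of its index and the second-moment matrix $\Sigma^\infty$ of $(\ell_0'(X),\partial_x\mathcal S(X,\gamma_1))$.*

*If $k$ is fixed then, for almost every $(\gamma_i)$, the stationary process $t\mapsto X_{\lfloor td/k\rfloor,1}$ converges weakly in $D([0,T],\mathbb R)$ to the stationary solution of*
$$dV_t=\tfrac12J\ell_0'(V_t)\,dt+J^{1/2}dB_t,\qquad J=J_k(\Theta^\infty).$$
*If $k\to\infty$ with $k=o(d)$, the same holds with $J=J_\infty(\Theta^\infty)$ after averaging over $(\gamma_i)$.*

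The case $k=1$ contains Theorem 4.1 of [17], whose scaling parameter is $\mu(\Sigma^\infty_{11})^{1/2}$ in our notation.

## 5 Optimising the efficiency

### 5.1 Long subchains

Suppose that $\Theta$ is asymptotically deterministic, with $\Sigma_{11}=I^2>0$ and $\Sigma_{22}=kI^2\beta^2$. Thus $\beta$ is the ratio of $|\nabla s|$ to $|\nabla\ell|$, $\rho$ is the cosine of the angle between these gradients, and $m=\mu I$.

We use the cost model of [17]. An evaluation of $\pi_a$ costs $\eta$. The expensive evaluation is either exact, with $\sigma=0$ and cost $c_\sigma=1$, or has noise $N(-\sigma^2/2,\sigma^2)$ and cost $c_\sigma=\sigma^{-2}$.

Consider an accurate and cheap approximation: $\beta\to0$, $d\beta^2\to\infty$, $\eta\asymp\beta^2$ and $k\asymp\beta^{-2}$. By Theorem 4.5, the diffusion time gained per unit cost is asymptotically proportional to $\mathrm{Eff}=I^2kJ_\infty/(k\eta+c_\sigma)$. By (4.3), $v=km^2\alpha(m)\beta^2\Gamma(m)$, so we may use $v$ in place of $k$ as a continuous tuning parameter. The Stage-Two acceptance rate is $2\Phi(-y)$ with $y=\frac12(v+2\sigma^2)^{1/2}$, and
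$$\mathrm{Eff}(m,v,\sigma)=\frac{2\Phi(-y)}{\dfrac{\eta}{m^2\alpha(m)}+\dfrac{c_\sigma\beta^2\Gamma(m)}{v}}.\tag{5.1}$$
Let $\hat m\approx2.38$ maximise $m^2\alpha(m)$. Write $\Lambda(y)=y\varphi(y)/\Phi(-y)$, and let $\mathsf f=c_\sigma/(k\eta+c_\sigma)$ be the fraction of computing time spent on expensive evaluations.

**Proposition 5.1.** *Let $\eta,\beta>0$ and $|\rho|<1$.*

1. *Fix $v$ and $\sigma$. If $\rho=0$, the unique maximiser of (5.1) in $m$ is $\hat m$. If $\rho\neq0$, every maximiser exceeds $\hat m$. In all cases*
$$\sup_m\mathrm{Eff}(m,v,\sigma)\le\Big\{1+\Big(\frac{\hat m^2}4-1\Big)\frac{\rho^2}{1-\rho^2}\Big\}\mathrm{Eff}(\hat m,v,\sigma),\qquad \frac{\hat m^2}4-1\approx0.42.$$
2. *Fix $m$. With exact evaluations, the unique optimal $v$ is characterised by $\mathsf f=\Lambda(y)/2$. With Gaussian noise, the unique optimal pair $(v,\sigma)$ is characterised by $v=2\sigma^2$ and $\mathsf f=\Lambda(\sigma)/4$.*

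Subchains can gain far more than a single screening step. With exact evaluations, $\mathrm{Eff}(\hat m,1,0)\ge0.6/(\eta+\beta^2)$. For $k=1$, the efficiency is $m^2\alpha_{12}/(\eta+\alpha_1)$, where $\alpha_1$ and $\alpha_{12}$ are the Stage-One and overall acceptance rates [17]. Since $F(a)F(b)\le F(a+b)$, we have $\alpha_{12}\le\alpha(m)\le e^{-m^2/8}$, and also $\alpha_{12}\le\alpha_1$. For $\eta\le e^{-1}$ that efficiency is therefore at most $8\log(1/\eta)$, however accurate the approximation is.

### 5.2 Tuning guidelines

First tune the subchain to accept about $23\%$ of its proposals. With exact evaluations, then adjust $k$ until the Stage-Two acceptance rate and the time fraction $\mathsf f$ match as follows.

| Stage-Two acceptance rate | 0.234 | 0.3 | 0.4 | 0.5 | 0.6 | 0.8 |
|---|---|---|---|---|---|---|
| $\mathsf f$ | 1 | 0.81 | 0.59 | 0.43 | 0.30 | 0.12 |

This requires no knowledge of $I$, $\beta$ or $\rho$. With Gaussian noise, the optimal Stage-Two rate is $2\Phi(-\sigma)$. As $\eta/\beta^2\to0$ it decreases to the value $7.0\%$ of [18].

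## 6 Discussion

On the time scale of $d$ cheap steps, a Lipschitz score is enough for a random walk to follow the Langevin diffusion. Product structure and isoperimetry serve only to make the speed deterministic or to isolate a coordinate.

The result has limits. For a non-product target, (4.5) controls all but a vanishing fraction of the coordinates, and need not control a coordinate chosen in advance. The non-smooth product targets treated for the RWM in [7, 20] are not covered. We do not identify the limit when $k\asymp d$, and we make no claim about asymptotic variances of ergodic averages. The guidelines of Section 5 optimise the limiting speed per unit cost and have not been tested here by simulation.

# Supplementary Material

Section A proves the results of the main text. Section B proves the two technical lemmas used in Section A.4.

## A Proofs

Constants $C$ do not depend on $d$ or $k$ unless stated otherwise, and we assume $\theta\le1$. We often use that $F$ is 1-Lipschitz. We also use that, for $Z\sim N(0,I_d)$ and any real random variable $a$,
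$$|\mathbb E[aZ]|^2\le\mathbb E a^2.\tag{A.1}$$
This follows from the Cauchy–Schwarz inequality applied to $a$ and $u\cdot Z$ for unit vectors $u$. Its constant does not depend on $d$.

### A.1 Proof of Lemma 4.1

Let $\chi_R$ be smooth compactly supported cut-offs increasing to $1$, with $\sup|\nabla\chi_R|\to0$. Hessians exist almost everywhere and have operator norm at most $L$. Integration by parts gives
$$\mathbb E_\pi[\chi_R^2|\nabla\ell|^2]\le Ld+2\sup|\nabla\chi_R|\,\big(\mathbb E_\pi[\chi_R^2|\nabla\ell|^2]\big)^{1/2}.$$
Hence $\mathbb E_\pi|\nabla\ell|^2\le Ld$.

Let $r(x,z)=f(x+\lambda z)-f(x)-D_f(x,z)$. Since $|\nabla_zr|\le L\lambda^2|z|$, the Gaussian Poincaré inequality gives $\operatorname{Var}r(x,Z)\le L^2\mu^4/d$ for every $x$.

For the mean, put $f_t(x)=\mathbb Ef(x+\sqrt tZ)$. The heat equation gives
$$\mathbb E\,r(x,Z)=\frac12\int_0^{\lambda^2}\big(\Delta f_t+\nabla\ell\cdot\nabla f\big)(x)\,dt.\tag{A.2}$$
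For $0<t\le\lambda^2$, the function $f_t$ is smooth, its Hessian has operator norm at most $L$, and $|\nabla f_t-\nabla f|\le L\mu$.

For a smooth compactly supported vector field $u$, two integrations by parts give the integrated Bochner identity (see [3])
$$\mathbb E_\pi(\operatorname{div}u+\nabla\ell\cdot u)^2=\mathbb E_\pi\operatorname{tr}\{(\nabla u)^2\}-\mathbb E_\pi[u^\top\nabla^2\ell\,u].$$
Taking $u=\chi_R\nabla f_t$ and applying Fatou's lemma, we obtain
$$\mathbb E_\pi(\Delta f_t+\nabla\ell\cdot\nabla f_t)^2\le2L^2d+L\,\mathbb E_\pi|\nabla f_t|^2\le Cd.$$
Moreover $|\nabla\ell\cdot(\nabla f_t-\nabla f)|\le L\mu|\nabla\ell|$. So (A.2) has $L^2(\pi)$ norm at most $C\lambda^2\sqrt d\le Cd^{-1/2}$. ∎

We record three consequences of the assumptions and of the bound on $\mathbb E_\pi|\nabla\ell|^2$:
$$\begin{gathered}\mathbb E_\pi\operatorname{tr}\Sigma\le2L,\qquad \mathbb E_\pi|\nabla\Theta|^2\le C/d,\\ |\Theta(y)-\Theta(x)|\le C\|y-x\|\big(1+\|y-x\|+\sqrt{\operatorname{tr}\Sigma(x)}\big).\end{gathered}\tag{A.3}$$
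The second holds because each entry of $\Sigma$ has gradient of norm at most $2L(|\nabla\ell|+|\nabla h|)/d$, while $|\nabla\zeta|\le L/\sqrt d$.

### A.2 Proof of Proposition 4.2

Tilting (4.1) by $e^Q$ reverses the sign of its mean. Hence
$$\mathbb E\,g(Q,H)=\mathbb E[e^Qg(-Q,-H)].\tag{A.4}$$
Since $F(u)=e^uF(-u)$, this gives $\mathbb E[F(Q+\varepsilon H)H]=-\mathbb E[F(Q+\varepsilon H)He^{-\varepsilon H}]$. Therefore
$$\mathbb E[F(Q+\varepsilon H)H]=\varepsilon\,\psi(\varepsilon,\Sigma),\qquad 
\psi(\varepsilon,\Sigma)=\tfrac12\mathbb E\Big[F(Q+\varepsilon H)\,H\,\frac{1-e^{-\varepsilon H}}{\varepsilon}\Big].\tag{A.5}$$
By dominated convergence, $\psi$ extends to a jointly continuous function for $\varepsilon\in[0,1]$, with $\psi(0,\Sigma)=v/2$.

The probability measures $\bar\nu_\zeta$ are vaguely continuous in $\zeta$, hence weakly continuous. Continuity of $J_k$ in $\Theta$ follows for each fixed $k\le\infty$.

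Now let $k\to\infty$ while the parameter converges to $\Theta$. The i.i.d. summands of $\tilde S$ have means $(v/2+o(1))/k$, second moments $(v+o(1))/k$ and third absolute moments $O(k^{-3/2})$. Thus $\tilde S$ converges in law to $N(v/2,v)$. Removing the first summand does not affect this limit and leaves a sum independent of $\tilde A_1$. Finally, $\mathbb E\tilde A_1\to\mathbb EF(Q)=\alpha(m)$. This proves joint continuity.

For (4.3), write $H=(\Sigma_{12}/\Sigma_{11})Q+H^\perp$. Here $H^\perp$ is centred, independent of $Q$, and has variance $\mu^2\Sigma_{22}(1-\rho^2)$. By (A.4),
$$\mathbb E[F(Q)Q^2]=2\,\mathbb E[Q^2;Q>0]=m^2\alpha(m)\kappa(m),$$
and (4.3) follows. ∎

### A.3 Proof of Lemma 4.3

The subchain is not stationary, so Lemma 4.1 does not apply to it directly. We use reversibility to dominate its law up to a stopping time.

Let $X=Y_0\sim\pi$ and $\mathcal G_j=\sigma(X,Z_i,U_i:i\le j)$. Suppose that $a_j$ is $\mathcal G_j$-measurable, with $|a_j|\le1$ and $\mathbb Ea_j^2\le p\le1$. Then
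$$\mathbb E\max_{n\le k}\Big\|\lambda\sum_{j\le n}a_jZ_j\Big\|^2\le C\theta\sqrt p.\tag{A.6}$$
Indeed, Doob's inequality and $\mathbb E[a_j^2|Z_j|^2]\le d\sqrt{3p}$ bound the martingale part. By (A.1), the predictable part contributes at most $C\theta^2p$. In particular, $\mathbb E\max_j\|Y_j-X\|^2\le C\theta$.

The Stage-One kernel $K$ is reversible for the $\sigma$-finite measure $\pi_a$. Hence $\pi(dx)K^j(x,dy)=e^{s(y)-s(x)}\pi(dy)K^j(y,dx)$, and for $g\ge0$,
$$\mathbb E[g(Y_j);\,s(Y_j)-s(X)\le M']\le e^{M'}\mathbb E_\pi g.\tag{A.7}$$

Fix $M,M'>1$. Let $j^*$ be the first $j\in\{0,\dots,k\}$ for which
$$\operatorname{tr}\Sigma(X)>M,\quad\text{or}\quad\|Y_j-X\|>1,\quad\text{or}\quad s(Y_j)-s(X)>M',$$
with $j^*=\infty$ if there is none. Constants may now depend on $M$ and $M'$. On $\{j^*\ge j\}\in\mathcal G_{j-1}$, (A.3) shows that $\Sigma(Y_{j-1})$ lies in a fixed compact set, within $C\|Y_{j-1}-X\|$ of $\Sigma(X)$.

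Put $(Q_j^\circ,H_j^\circ)=(D_\ell(Y_{j-1},Z_j),D_h(Y_{j-1},Z_j))$. Lemma 4.1 and (A.7) give
$$\mathbb E[(Q_j-Q_j^\circ)^2+(H_j-H_j^\circ)^2;\,j^*\ge j]\le C/d.\tag{A.8}$$
The Lipschitz bounds give
$$\mathbb E[(Q_j^\circ-\tilde Q_j)^2+(H_j^\circ-\tilde H_j)^2;\,j^*\ge j]\le C\,\mathbb E\|Y_{j-1}-X\|^2\le C\theta.$$
Since $1/d\le\theta$, it follows that
$$\mathbb P(A_j\ne\tilde A_j,\ j^*\ge j)\le C\sqrt\theta.\tag{A.9}$$

Let $\Upsilon_j=\mathbf 1\{j^*\ge j\}(A_jH_j-\tilde A_j\tilde H_j)$. The preceding bounds, and the bounded fourth moment of $\tilde H_j$ on $\{j^*\ge j\}$, give $\mathbb E\Upsilon_j^2\le C\theta^{1/4}$. Since $k\varepsilon^2=1$, the martingale part of $\varepsilon\sum_{j\le n}\Upsilon_j$ tends to zero uniformly in $n$, in $L^2$.

For the predictable part, (A.8) shows that replacing $F(Q_j+\varepsilon H_j)H_j$ by $F(Q^\circ_j+\varepsilon H^\circ_j)H^\circ_j$ on $\{j^*\ge j\}$ costs at most $Cd^{-1/2}$ in $L^1$. Then (A.5) gives
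$$\mathbb E\big|\mathbb E[\Upsilon_j\mid\mathcal G_{j-1}]\big|\le Cd^{-1/2}+\varepsilon\,\mathbb E\big[|\psi(\varepsilon,\Sigma(Y_{j-1}))-\psi(\varepsilon,\Sigma(X))|;\,j^*\ge j\big].$$
The last expectation tends to zero uniformly in $j$, because $\psi$ is uniformly continuous on compact sets. Multiplying by $\varepsilon$ and summing over $j$ gives at most $C\sqrt\theta+o(1)$. Hence
$$\max_{n\le k}\Big|\varepsilon\sum_{j\le n}\Upsilon_j\Big|\to0\quad\text{in probability.}\tag{A.10}$$

It remains to remove the stopping. On $\{\operatorname{tr}\Sigma(X)\le M\}$, (A.5) and Doob's inequality give
$$\mathbb E\Big[\max_{n\le k}\Big(\varepsilon\sum_{j\le n}\tilde A_j\tilde H_j\Big)^2\,\Big|\,X\Big]\le C_M,\tag{A.11}$$
where $C_M$ does not depend on $M'$ or $k$. The sum in (A.10) includes the step $j=j^*$. So (A.3), (A.6), (A.10) and (A.11) yield
$$\limsup_{d\to\infty}\mathbb P(j^*\le k)\le\frac{2L}M+\frac{C_M}{(M'-1)^2}.$$
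Let $M'\to\infty$ and then $M\to\infty$. By (A.9) and (A.10), $\max_j\mathbb P(A_j\ne\tilde A_j)\to0$ and $S-\tilde S\to0$ in probability.

Finally, the map $\zeta\mapsto q(\zeta,U^*)$ is continuous in probability on $[0,1]$, and hence uniformly so. Since $\zeta(Y_k)-\zeta(X)\to0$ in probability and $U^*$ is independent of $(X,Y_k)$, we get $W^*-\tilde W^*\to0$ in probability. Thus
$$\mathbb P(A_*\ne\tilde A_*)\le\mathbb E\big[1\wedge(|W^*-\tilde W^*|+|S-\tilde S|)\big]\to0.\qquad∎$$

### A.4 Proof of Theorem 4.5 and Proposition 4.4

#### A.4.1 Decomposition of one iteration

Given $X_0=x$, let $\Pi$ be the orthogonal projection onto the span of $\nabla\ell(x)$ and $\nabla h(x)$. Take independent standard Gaussian vectors $Z_j'$ and set
$$G_j=(I_d-\Pi)Z_j+\Pi Z_j'.$$
The variables $\tilde A_j$ and $\tilde c_j$ depend on $(Z_i)$ only through $(\Pi Z_i)$. Given the initial state, the vectors $\Pi Z_i$ and the uniform variables, the $G_j$ are therefore i.i.d. $N(0,I_d)$. Write
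$$\begin{gathered}X_1-X_0=\lambda\sum_j\tilde c_jG_j+\Xi,\\ \Xi=\lambda\sum_j(c_j-\tilde c_j)Z_j+\lambda\sum_j\tilde c_j\Pi(Z_j-Z_j').\end{gathered}\tag{A.12}$$

We claim that
$$\mathbb E\|\Xi\|^2=o(\theta).\tag{A.13}$$
Since $\Pi$ has rank at most two, $\lambda\sum_j\|\Pi(Z_j-Z'_j)\|$ has second moment at most $4\mu^2\theta^2$. Next, write $c_j-\tilde c_j=A_*(A_j-\tilde A_j)+(A_*-\tilde A_*)\tilde A_j$. By (A.6), the first term contributes at most $C\theta\sqrt{p_d}$. In the second we may replace $Z_j$ by $G_j$, at a cost $C\theta^2$. Conditional Gaussianity gives $\mathbb E\|\lambda\sum_j\tilde A_jG_j\|^4\le C\theta^2$, so by Cauchy–Schwarz this term also contributes at most $C\theta\sqrt{p_d}$. Lemma 4.3 now proves (A.13).

Let $\mathbb E_{x,w}$ denote expectation given the initial state, and put $\tilde a(x,w)=\mathbb E_{x,w}\tilde c_1$. By exchangeability in $j$ and (4.2),
$$\begin{gathered}\mathbb E_{x,w}\Big[\lambda^2\sum_j\tilde c_j\Big]=\mu^2\theta\,\tilde a(x,w),\\ \mu^2\int\tilde a(x,w)\,\bar\nu_{\zeta(x)}(dw)=J_k(\Theta(x)).\end{gathered}\tag{A.14}$$
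Hence $\mathbb E|\lambda\sum_j\tilde c_jG_j|^2=k\,\mathbb EJ_k(\Theta(X_0))$. Together with (A.13), this proves Proposition 4.4.

Since $\mathbb E_{x,w}[\tilde c_jG_j]=0$, we have
$$\mathbb E_{x,w}\Xi=\tfrac12\mu^2\theta\,\tilde a(x,w)\nabla\ell(x)+g(x,w)+\mathrm{err}(x,w),$$
where
$$g=\lambda\sum_j\mathbb E_{x,w}\big[\tilde c_j\big(Z_j-\tfrac\lambda2\nabla\ell(x)\big)\big],\qquad 
\mathrm{err}=\lambda\sum_j\mathbb E_{x,w}[(c_j-\tilde c_j)Z_j].$$
Applying (A.1) to each term gives, at stationarity,
$$\mathbb E\|g\|^2\le C\theta^2,\qquad \mathbb E\|\mathrm{err}\|^2\le\mu^2\theta^2p_d.\tag{A.15}$$

The term $g$ is removed by averaging. Call a function of $(x,w)$ *centred* if its integral against $\bar\nu_{\zeta(x)}(dw)$ vanishes for every $x$. Put $N=\lceil T/\theta\rceil$, so that $N\to\infty$. The next two lemmas are proved in Section B.

**Lemma A.1.** *The function $g$ is centred.*

**Lemma A.2.** *For each $d$, let $\phi=(\phi_i)$ be a centred function with values in a Euclidean space of any dimension, with $\mathbb E|\phi(X_0,W_0)|^2\le1$. Then*
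$$\frac1N\,\mathbb E\Big[\Big(\sum_i\max_{n\le N}\Big|\sum_{l<n}\phi_i(X_l,W_l)\Big|^2\Big)^{1/2}\Big]\to0.$$

#### A.4.2 The chain follows the diffusion on a random clock

Apply the construction above at each iteration $l<N$, and define
$$\tau_n=\lambda^2\sum_{l<n}\sum_j\tilde c_{l,j}\ \le\ T':=\mu^2(T+1).$$
Within iteration $l$, reveal first the vectors $\Pi Z_{l,j}$ and the uniform variables, then $G_{l,1},\dots,G_{l,k}$ one at a time, and then everything else. Each $G_{l,j}$ is standard Gaussian and independent of what was revealed before it, which includes $\tilde c_{l,j}$.

A predictably selected subsequence of such a sequence is again i.i.d., by Doob's optional skipping theorem. So the vectors $G_{l,j}$ with $\tilde c_{l,j}=1$, continued by fresh Gaussian vectors, are i.i.d. $N(0,I_d)$ and independent of $(X_0,W_0)$. Interpolating with independent Brownian bridges gives a Brownian motion $B$, independent of $(X_0,W_0)$, with
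$$B_{\tau_n}=\lambda\sum_{l<n}\sum_j\tilde c_{l,j}G_{l,j}.$$
Summing (A.12) yields
$$X_n=X_0+B_{\tau_n}+\frac12\sum_{l<n}\nabla\ell(X_l)(\tau_{l+1}-\tau_l)+R_n.\tag{A.16}$$
Here $R_n$ is the sum over $l<n$ of four terms, with $\mathrm{err}$, $g$ and $\tilde a$ evaluated at $(X_l,W_l)$:
$$\Xi_l-\mathbb E_{X_l,W_l}\Xi_l,\qquad \mathrm{err},\qquad g,\qquad -\tfrac12\nabla\ell(X_l)\big(\tau_{l+1}-\tau_l-\mu^2\theta\tilde a\big).$$

For a sequence $(y_l)$ in $\mathbb R^d$, write $[y]_n=(d^{-1}\sum_i\max_{l\le n}y_{l,i}^2)^{1/2}$. This is a seminorm, and for a sequence of partial sums it is at most the sum of the norms $\|\cdot\|$ of the summands.

The first and fourth terms are martingale differences. Doob's inequality, applied to each coordinate, bounds their contributions to $[R]_N$ in mean square by $N\,o(\theta)$ and $CN\theta^2$. By (A.15), the second term contributes at most $CN\theta\sqrt{p_d}$ in mean. By (A.15) and Lemmas A.1 and A.2, the third contributes $o(N\theta)$ in mean. Hence $[R]_N\to0$ in probability.

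Let $V$ solve (4.4). It is a stationary reversible diffusion with marginal $\pi$. Define
$$\omega(\delta)^2=\frac1d\sum_i\ \sup\big\{|V_{u,i}-V_{u',i}|^2:\ u,u'\le T',\ |u-u'|\le\delta\big\}.$$
Let $\omega_B$ be the modulus of continuity of a scalar Brownian motion on $[0,T']$. Cauchy–Schwarz, applied to the drift, gives
$$\sup_d\mathbb E\,\omega(\delta)^2\le2\,\mathbb E\,\omega_B(\delta)^2+\tfrac12\delta LT'\longrightarrow0\qquad(\delta\to0).\tag{A.17}$$

Subtract the integral form of (4.4) at time $\tau_n$ from (A.16). With $E_n=[X_\cdot-V_{\tau_\cdot}]_n$, we obtain
$$E_n\le[R]_N+\tfrac12L\mu^2\theta\sum_{l<n}\big\{E_l+\omega(\mu^2\theta)\big\}.$$
The discrete Gronwall inequality then gives
$$E_N\le C\big\{[R]_N+\omega(\mu^2\theta)\big\}\to0\quad\text{in probability.}\tag{A.18}$$

#### A.4.3 The clock is asymptotically linear

By (A.14), the function $\mu^2\tilde a(x,w)-J_k(\Theta(x))$ is bounded and centred. Doob's inequality and Lemma A.2 give
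$$\max_{n\le N}\Big|\tau_n-\theta\sum_{l<n}J_k(\Theta(X_l))\Big|\to0\quad\text{in probability.}\tag{A.19}$$

We now show that $\Theta$ is conserved. For locally Lipschitz $f$, the stationary diffusion satisfies
$$\mathbb E\{f(V_u)-f(V_0)\}^2\le u\,\mathbb E_\pi|\nabla f|^2.$$
For bounded $f$ this follows from the spectral theorem and $1-e^{-a}\le a$, since the Dirichlet form is $\frac12\mathbb E_\pi|\nabla f|^2$ (see [3]). The general case follows by truncation.

By (A.3), therefore, $\mathbb E|\Theta(V_u)-\Theta(V_0)|^2\le Cu/d$. Apply this on a grid of mesh $\delta$ in $[0,T']$, and control intermediate times by the last bound in (A.3) together with (A.17). Letting $d\to\infty$ and then $\delta\to0$ shows that $\sup_{u\le T'}|\Theta(V_u)-\Theta(V_0)|\to0$ in probability. By (A.18) and (A.3), also
$$\max_{n\le N}|\Theta(X_n)-\Theta(X_0)|\to0\quad\text{in probability.}$$

The variables $\Theta(X_0)$ are tight. By Proposition 4.2, $J_k$ is uniformly continuous on compact sets, uniformly in $k$. So (A.19) becomes
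$$\sup_{t\le T}|\tau_{\lfloor t/\theta\rfloor}-Jt|\to0\quad\text{in probability.}\tag{A.20}$$
Together, (A.17), (A.18) and (A.20) prove (4.5). ∎

### A.5 Proof of Corollaries 4.6 and 4.7

Under the Poincaré inequality, (A.3) gives $\mathbb E_\pi|\Theta-\mathbb E_\pi\Theta|^2\le CC_d/d\to0$. Corollary 4.6 follows from Proposition 4.2 and (A.17).

Now consider Corollary 4.7. By the strong law and Fubini's theorem, for almost every $(\gamma_i)$ the assumptions hold with some finite $L$, and $\Theta(X_0)\to\Theta^\infty$ in probability. The coordinates of $V$ are scalar Langevin diffusions for $\pi_0$. So the bounded-Lipschitz distance between the law of the $i$th coordinate path and the stated limit, averaged over $i$, tends to zero for almost every $(\gamma_i)$. Taking expectations and using exchangeability proves the assertion for $k\to\infty$.

Let $k$ be fixed, allow constants to depend on it, and fix a typical sequence $(\gamma_i)$. Subscript $1$ now denotes the first coordinate. It suffices to prove
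$$\mathbb E\,\Xi_1^2=o(\theta),\qquad \mathbb E\,g_1^2=O(\theta^2),\qquad \mathbb E|\mathrm{err}_1|=o(\theta).\tag{A.21}$$
Indeed, the argument of Section A.4.2 then gives $\max_n|R_{n,1}|\to0$ in probability. Since $\partial_1\ell$ depends only on $x_1$, the Gronwall step applies to the first coordinate alone, and (A.20) completes the proof.

Let $e_1$ be the first basis vector. We first note that $d|\Pi e_1|^2$ is tight. If $\Sigma^\infty$ is invertible, this follows from $d|\Pi e_1|^2=b^\top\Sigma^{-1}b$, with $b=(\partial_1\ell,\partial_1h)^\top$. Otherwise, equality holds in Cauchy–Schwarz, so $\nabla h$ is a constant multiple of $\nabla\ell$ for almost every $(\gamma_i)$. In that case $d|\Pi e_1|^2=(\partial_1\ell)^2/\Sigma_{11}$, and $\Sigma_{11}^\infty>0$.

By (A.12) and Cauchy–Schwarz, $\mathbb E\,\Xi_1^2\le C\lambda^2(\sqrt{p_d}+\mathbb E|\Pi e_1|^2)=o(\theta)$.

The conditional probability that $c_j=1$, given $(x,w)$ and $Z_1,\dots,Z_k$, is a $C$-Lipschitz function of the values of $\ell$ and $h$ at the points $y_{\mathcal I}=x+\lambda\sum_{i\in\mathcal I}Z_i$, $\mathcal I\subseteq\{1,\dots,k\}$. Gaussian integration by parts gives, for any vector $u=u(x)$,
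$$|\mathbb E_{x,w}[c_j\,u\cdot Z_j]|\le C\lambda\sum_{\mathcal I}\sum_{f\in\{\ell,h\}}\mathbb E_{x,w}|u\cdot\nabla f(y_{\mathcal I})|.\tag{A.22}$$
The same bound holds for $\tilde c_j$, with $x$ in place of $y_{\mathcal I}$. Taking $u=e_1$ gives
$$|g_1|+|\mathrm{err}_1|\le C\theta\,\Psi(x_1),\qquad \Psi=1+|\ell_0'|+|\partial_x\mathcal S(\cdot,\gamma_1)|\in L^2(\pi_0).$$
This proves the second assertion of (A.21).

Next take $u=e_1-\Pi e_1$, which is orthogonal to both gradients at $x$. Then
$$|u\cdot\nabla f(y)|=|u\cdot(\nabla f(y)-\nabla f(x))|\le L|y_1-x_1|+L|\Pi e_1|\,|y-x|,$$
so (A.22) gives $|u\cdot\mathrm{err}|\le C\theta(\lambda+|\Pi e_1|)$. Also $|\Pi e_1\cdot\mathrm{err}|\le\sqrt d\,|\Pi e_1|\,\|\mathrm{err}\|$, which is $o(\theta)$ in probability by (A.15). Thus $\mathrm{err}_1/\theta\to0$ in probability. Domination by $C\Psi$ gives convergence in $L^1$, which completes (A.21). ∎

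### A.6 Proof of Proposition 5.1

The function $\Lambda$ increases strictly from $0$ to $\infty$. Hence $m^2\alpha(m)$ has a unique maximiser, determined by $\Lambda(\hat m/2)=2$.

The quantity $\kappa(m)$ is the second moment of a variable $t$ with density proportional to $e^{-t^2/2-mt/2}$ on $(0,\infty)$. Thus $\kappa'(m)=-\frac12\operatorname{Cov}(t^2,t)<0$. Direct integration gives $\kappa(m)=1+m^2/4-\Lambda(m/2)$, so $\kappa(\hat m)=\hat m^2/4-1$.

The denominator of (5.1) is therefore strictly larger at every $m<\hat m$ than at $\hat m$. If $\rho=0$, it is minimised only at $\hat m$. If $\rho\ne0$, its derivative at $\hat m$ is negative. Since $\Gamma\ge1-\rho^2$, it is everywhere at least $(1-\rho^2)/\Gamma(\hat m)$ times its value at $\hat m$. This proves part 1.

For part 2, observe that $\mathsf f$ is the share of the second term in the denominator of (5.1). With exact evaluations, $v=4y^2$ and
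$$y\,\partial_y\log\mathrm{Eff}=2\mathsf f-\Lambda(y).$$
This decreases strictly from $2$ to $-\infty$, so it has exactly one zero.

With Gaussian noise and $y$ fixed, the efficiency increases with $v\sigma^2$, which is largest when $v=2\sigma^2$. Along that curve $y=\sigma$ and
$$\sigma\,\partial_\sigma\log\mathrm{Eff}=4\mathsf f-\Lambda(\sigma),$$
which is again strictly decreasing with exactly one zero. ∎

## B Proof of technical results

### B.1 Proof of Lemma A.1

Fix $x$, let $w\sim\bar\nu_{\zeta(x)}$, and put $Z_j^\circ=Z_j-\frac\lambda2\nabla\ell(x)$. Then
$$\tilde Q_j=\lambda\nabla\ell(x)\cdot Z_j^\circ,\qquad \tilde H_j=\lambda\nabla h(x)\cdot Z_j^\circ.$$
Fix a nonempty set $\mathcal I\subseteq\{1,\dots,k\}$. Consider the event that $\tilde A_*=1$ and $\{j:\tilde A_j=1\}=\mathcal I$. On this event, the sub-probability density of $(Z_j^\circ)_{j\in\mathcal I}$ is proportional to
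$$\prod_{j\in\mathcal I}\Big\{e^{-|z_j|^2/2}\,e^{-q_j/2}F(q_j+s_j)\Big\}\cdot\mathbb EF(W_\Delta-t),$$
where $q_j=\lambda\nabla\ell(x)\cdot z_j$, $s_j=\varepsilon\lambda\nabla h(x)\cdot z_j$ and $t=\sum_{j\in\mathcal I}s_j$.

We have $e^{-q_j/2}F(q_j+s_j)=e^{s_j/2}e^{-|q_j+s_j|/2}$. Moreover,
$$e^{t/2}\,\mathbb EF(W_\Delta-t)=\iint\big(e^{w+t/2}\wedge e^{w'-t/2}\big)\,\nu_{\zeta(x)}(dw)\,\nu_{\zeta(x)}(dw')$$
is even in $t$. The density is therefore unchanged when all the $z_j$ change sign. Summing over the sets $\mathcal I$ that contain $j$ gives $\mathbb E[\tilde c_jZ_j^\circ\mid x]=0$. ∎

### B.2 Proof of Lemma A.2

Let $a(x,w)=\mathbb E_{x,w}c_1$, which is non-increasing in $w$. We first show that, at stationarity,
$$\lim_{\delta\to0}\limsup_{d\to\infty}\mathbb P(a(X,W)<\delta)=0.\tag{B.1}$$
By Lemma 4.3, $\mathbb E|a-\tilde a|\to0$, so it suffices to treat $\tilde a$. The variables $\operatorname{tr}\Sigma(X)$ and $W$ are tight, so we may restrict to $\operatorname{tr}\Sigma(x)\le M$ and $w\le M$.

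On this set, $\mathbb P(\tilde A_1=1\mid x)\ge2b$ for some $b=b(M)>0$, uniformly in $k$. By (A.11) and tightness of $(\nu_\zeta)$, there is $M''$ such that $\mathbb P(\tilde W^*-\tilde S<-M''\mid x)\le b$. Hence $\tilde a\ge b\,F(-M-M'')$, which proves (B.1).

Let $P$ be the transition operator of the chain, and let
$$\mathcal E(f)=\langle f,(1-P)f\rangle=\tfrac12\mathbb E\{f(X_1,W_1)-f(X_0,W_0)\}^2.$$
Given $X\sim\pi$, let $W,W'$ be independent with law $\bar\nu_{\zeta(X)}$, and put $a_\wedge=a(X,W)\wedge a(X,W')$. Run one iteration from each of $(X,W)$ and $(X,W')$, using the same random variables. With conditional probability at least $a_\wedge$, both move to the same state. Therefore
$$\mathbb E\big[a_\wedge\{f(X,W)-f(X,W')\}^2\big]\le8\,\mathcal E(f).\tag{B.2}$$

For $\delta\in(0,1)$, define
$$\phi^\delta(X,W)=\mathbb E\big[\{\phi(X,W)-\phi(X,W')\}\mathbf 1\{a_\wedge\ge\delta\}\,\big|\,X,W\big].$$
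Since $\phi$ is centred, Cauchy–Schwarz gives
$$\mathbb E|\phi-\phi^\delta|\le2\,\mathbb P(a(X,W)<\delta)^{1/2}.\tag{B.3}$$
Symmetrising in $(W,W')$ and using (B.2), we obtain for each component $i$ and every square-integrable $f$
$$|\langle\phi_i^\delta,f\rangle|\le2\,\|\phi_i\|_{L^2}\,\{\mathcal E(f)/\delta\}^{1/2}.$$
Equivalently, the spectral measure $\varrho_i$ of $\phi^\delta_i$ with respect to $P$ satisfies $\int(1-u)^{-1}\varrho_i(du)\le4\|\phi_i\|_{L^2}^2/\delta$.

For $u\in[-1,1)$ we have $\sum_{l,l'<n}u^{|l-l'|}\le2n/(1-u)$. Hence, as in [9],
$$\mathbb E\Big(\sum_{l<n}\phi_i^\delta(X_l,W_l)\Big)^2\le\frac{8n}\delta\|\phi_i\|_{L^2}^2.$$

Divide time into consecutive blocks of length $\lceil\sqrt N\rceil$. Every partial sum up to time $N$ is bounded by the sum of the absolute values of the block sums, plus the largest sum of $|\phi_i^\delta|$ over one block. There are at most $2\sqrt N$ blocks, and $\|\phi^\delta_i\|_{L^2}\le2\|\phi_i\|_{L^2}$. Therefore
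$$\Big\|\max_{n\le N}\Big|\sum_{l<n}\phi_i^\delta(X_l,W_l)\Big|\Big\|_{L^2}\le C\delta^{-1/2}N^{3/4}\|\phi_i\|_{L^2}.$$
Summing the squares over $i$ and adding the contribution of (B.3), the quantity in the lemma is at most
$$C\delta^{-1/2}N^{-1/4}+2\,\mathbb P(a(X,W)<\delta)^{1/2}.$$
Let $d\to\infty$ and then $\delta\to0$, using (B.1). ∎
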